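\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\title[Generic absolute continuity for the Landau Hamiltonian]{A short
  proof of generic absolute continuity for the Landau Hamiltonian with
  a periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
  Klopp proved that, at rational flux, the Landau Hamiltonian with a
  generic continuous periodic potential has purely absolutely
  continuous spectrum. We give a short proof. We add a small, rapidly
  oscillating cosine to the potential and write the eigenvalue
  equation, at a complex quasi-momentum, as a first order system. The
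  weak limit of this system has no non-trivial solution.
  \vskip.5cm\noindent \textsc{R\'esum\'e.}
  Klopp a montr\'e qu'\`a flux rationnel, l'op\'erateur de Landau avec
  un potentiel p\'eriodique continu g\'en\'erique n'a que du spectre
  absolument continu. Nous en donnons une preuve courte, par passage
  \`a la limite faible dans un syst\`eme du premier ordre.
\end{abstract}
\maketitle

For $B\in\R$, consider the operator acting in $L^2(\R^2)$ as
\begin{equation*}
  H=\Pi_1^2+\Pi_2^2,\quad\text{with}\quad\Pi=-i\nabla-A,\quad
  A(x)=\frac B2(-x_2,x_1).
\end{equation*}
Fix a basis $(e_1,e_2)$ of $\R^2$, put $\Gamma=\Z e_1\oplus\Z e_2$, and
suppose that the flux is rational:
\begin{equation}
  \label{eq:flux}
  B\,e_1\wedge e_2\in2\pi\Q.
\end{equation}
We write $C_\Gamma$ for the Banach space of continuous
$\Gamma$-periodic functions from $\R^2$ to $\R$, with the norm
$\|\cdot\|_\infty$, and we set $H(V)=H+V$. This note gives a new proof
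of
\begin{Th}[Klopp~\cite{Kl}]
  \label{thr:1}
  Under~\eqref{eq:flux}, the operator $H(V)$ has purely absolutely
  continuous spectrum for every $V$ in a dense $G_\delta$ subset of
  $C_\Gamma$.
\end{Th}
\noindent For $B\neq0$, some potentials have to be excluded. Besides the
constants, there are lattices and non-constant periodic potentials for
which a Landau level remains an eigenvalue~\cite{Da3}.

The proof in~\cite{Kl} first makes the multiplicity of a Floquet
eigenvalue locally constant, then studies the nodal set and the phase
of its eigenfunctions. Danilov found another proof, based on the complex
quasi-momenta of Thomas~\cite{Th}. It was written for $L^2$ potentials
in~\cite{Da1}, and for a family of spaces that includes $C_\Gamma$
in~\cite{Da2}. It has four steps: a lower bound on the complexified
operator off the lowest Landau level; a computation of the matrix
elements of plane waves in that level; an inequality that an eigenvalue
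imposes on the Fourier coefficients of $V$; and the proof that this
inequality generically fails.

Danilov's work is the closest to ours. We owe to it our choice of
quasi-momenta, and the idea that a large Fourier coefficient at high
frequency obstructs eigenvalues. The new point is that his four steps
can be replaced by a single passage to the weak limit, which needs only
Rellich's compactness theorem and the Riemann--Lebesgue lemma. We
neither decompose into Landau levels nor estimate a Fourier coefficient.
On the other hand, we do not recover his explicit criterion or his
results in finer topologies.

\vskip.2cm From now on, $B>0$. Indeed, complex conjugation changes $B$
into $-B$; and if $B=0$, the spectrum is purely absolutely continuous
for all $V\in C_\Gamma$ by Thomas' theorem~\cite[Theorem~XIII.100]{RS4}.

We begin by recalling magnetic Floquet theory (see~\cite{Sj}
and~\cite[Section~XIII.16]{RS4}). The magnetic translations
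$U_\gamma f(x)=e^{iB\,x\wedge\gamma/2}f(x+\gamma)$, $\gamma\in\Gamma$,
commute with $\Pi_1$, $\Pi_2$ and all $\Gamma$-periodic functions, and
$U_\gamma U_{\gamma'}=e^{iB\,\gamma\wedge\gamma'/2}U_{\gamma+\gamma'}$.
By~\eqref{eq:flux}, there is an integer $m\geq1$ with
$m^2B\,e_1\wedge e_2\in4\pi\Z$. Then $\gamma\mapsto U_\gamma$ is a
representation of $\Gamma'=m\Gamma$. Let $\Omega$ be a cell of
$\Gamma'$ and $\Omega^*$ a cell of its dual lattice. Put
\begin{equation*}
  \cH=\{u\in L^2_{\rm loc}(\R^2);\ U_\gamma u=u\text{ for all }
  \gamma\in\Gamma'\},\qquad\cH^s=\cH\cap H^s_{\rm loc}(\R^2),
\end{equation*}
with the norms of $L^2(\Omega)$ and $H^s(\Omega)$. The norm and scalar
product of $\cH$ are written $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$. The embeddings $\cH^2\subset\cH^1\subset\cH$
are compact, and $\Pi_1$, $\Pi_2$ are symmetric on $\cH^1$. The
transform $f\mapsto\sum_{\gamma\in\Gamma'}U_\gamma(e^{-i\theta\cdot x}f)$,
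once normalized, is a unitary equivalence between $H(V)$ and
$\int^\oplus_{\Omega^*}H(\theta,V)\,d\theta$, where
\begin{equation}
  \label{eq:fiber}
  H(\theta,V)=(\Pi_1+\theta_1)^2+(\Pi_2+\theta_2)^2+V.
\end{equation}
For real $\theta$, this operator is self-adjoint in $\cH$ on the domain
$\cH^2$, is bounded below, and has compact resolvent.

A direct integral of such operators, having a common domain and
depending analytically on $\theta$, has no singular continuous
spectrum~\cite{FS}. So, as in the earlier proofs, only the eigenvalues of
$H(V)$ are at issue. To detect them, we use~\eqref{eq:fiber} for complex
$\theta$ as well.
\begin{Def}
  A real number $E$ is a \emph{flat band} of $V$ if it is an eigenvalue
  of $H(\theta,V)$ for every $\theta\in\C^2$.
\end{Def}
\noindent Every eigenvalue $E$ of $H(V)$ is a flat band of $V$. We
recall the classical argument, which goes back to~\cite{Th}. With
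$H_0=H(0,0)\geq0$, one has
\begin{equation}
  \label{eq:fredholm}
  H(\theta,V)-E=(1+K)(H_0+1),
\end{equation}
where $K=(2\theta\cdot\Pi+\theta_1^2+\theta_2^2+V-E-1)(H_0+1)^{-1}$ is
compact on $\cH$ and polynomial in $\theta$. By the analytic Fredholm
theorem~\cite[Theorem~VI.14]{RS1}, the set $Z\subset\C^2$ on which $1+K$
has a kernel meets each complex line either in a discrete set or in the
whole line. Transforming an eigenfunction of $H(V)$, we see that
$Z\cap\R^2$ has positive measure. By Fubini's theorem, $Z$ therefore
contains $\C\times\{\theta_2\}$ for uncountably many $\theta_2$. Hence,
it contains every line $\{\theta_1\}\times\C$, that is, $Z=\C^2$.

Theorem~\ref{thr:1} is thus reduced to
\begin{Th}
  \label{thr:2}
  The potentials that have no flat band form a dense $G_\delta$ subset
  of $C_\Gamma$.
\end{Th}
\noindent For an integer $N\geq1$, let $F_N$ be the set of
$V\in C_\Gamma$ that have a flat band in $[-N,N]$. Fix $\kappa\in\R^2$,
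$\kappa\neq0$, such that $\kappa\cdot\gamma\in2\pi\Z$ for all
$\gamma\in\Gamma$. We shall prove
\begin{Le}
  \label{le:1}
  Let $V\in C_\Gamma$, $\varepsilon>0$ and $N\geq1$. For all large
  integers $n$, the potential
  $V_n(x)=V(x)+2\varepsilon\cos(n\kappa\cdot x)$ lies outside $F_N$.
\end{Le}
\noindent and
\begin{Le}
  \label{le:2}
  Each $F_N$ is closed in $C_\Gamma$.
\end{Le}
\noindent These two statements give Theorem~\ref{thr:2}. Indeed,
$C_\Gamma\setminus F_N$ is open by Lemma~\ref{le:2}, and it is dense by
Lemma~\ref{le:1}, since $\|V_n-V\|_\infty=2\varepsilon$. By Baire's
theorem, $\bigcap_N(C_\Gamma\setminus F_N)$ is a dense $G_\delta$.

\begin{proof}[Proof of Lemma~\ref{le:2}]
  By~\eqref{eq:fredholm} and the Fredholm alternative, $E$ is a flat
  band of $V$ exactly when $1+K$ is invertible for no $\theta$. As $K$
  is norm continuous in $(E,V)$, this is a closed condition on $(E,V)$.
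  The lemma follows from the compactness of $[-N,N]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:1}]
  Put $a=\Pi_1+i\Pi_2$ and $a^*=\Pi_1-i\Pi_2$. The relation
  $[\Pi_1,\Pi_2]=iB$ gives
  \begin{equation}
    \label{eq:factor}
    H(\theta,V)=(a^*+\theta_1-i\theta_2)(a+\theta_1+i\theta_2)+B+V
  \end{equation}
  and, for $f\in\cH^2$, hence by density for $f\in\cH^1$,
  \begin{equation}
    \label{eq:norm}
    \|\Pi_1f\|^2+\|\Pi_2f\|^2+B\|f\|^2=\|a^*f\|^2=\|af\|^2+2B\|f\|^2.
  \end{equation}
  As $B>0$, the left hand side of~\eqref{eq:norm} is the square of an
  equivalent norm on $\cH^1$.

  Let $\omega_n(x)=e^{in\kappa\cdot x}$, so that
  $V_n=V+\varepsilon\omega_n+\varepsilon\omega_n^{-1}$. Being
  $\Gamma$-periodic, $\omega_n$ acts unitarily on $\cH$ and preserves
  $\cH^1$. Moreover,
  $\omega_na^*\omega_n^{-1}=a^*-n(\kappa_1-i\kappa_2)$. At the point
  $\theta^n=-\frac n2(\kappa_1-i\kappa_2)\,(1,i)\in\C^2$,
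  formula~\eqref{eq:factor} therefore reads
  \begin{equation*}
    H(\theta^n,V_n)=\omega_n\,a^*\,\omega_n^{-1}\,a+B+V_n.
  \end{equation*}

  Suppose that $V_n\in F_N$ for infinitely many $n$. For these $n$, there
  are $E_n\in[-N,N]$ and $u_n\in\cH^2$ with $\|u_n\|=1$ and
  $H(\theta^n,V_n)u_n=E_nu_n$. In terms of
  $v_n=\omega_n^{-1}au_n\in\cH^1$, this equation is the system
  \begin{equation}
    \label{eq:system}
    \begin{aligned}
      a\,u_n&=\omega_nv_n,\\
      a^*v_n&=-\varepsilon u_n-\varepsilon\omega_n^{-2}u_n
      +\omega_n^{-1}(E_n-B-V)u_n.
    \end{aligned}
  \end{equation}
  By~\eqref{eq:norm}, the second line shows that $(v_n)$ is bounded in
  $\cH^1$; the first line then shows the same for $(u_n)$. Along a
  subsequence, $E_n$ converges, and $u_n\to u$, $v_n\to v$ weakly in
  $\cH^1$ and strongly in $\cH$. In particular, $\|u\|=1$.

  If $f_n\to f$ in $\cH$ and $j$ is a non-zero integer, then
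  $\omega_n^jf_n\to0$ weakly in $\cH$: this is the Riemann--Lebesgue
  lemma for $f\overline g\in L^1(\Omega)$, $g\in\cH$. So every
  oscillating term of~\eqref{eq:system} disappears in the weak limit, and
  we are left with
  \begin{equation*}
    au=0,\qquad a^*v=-\varepsilon u.
  \end{equation*}
  But then $-\varepsilon=\langle a^*v,u\rangle=\langle v,au\rangle=0$, a
  contradiction.
\end{proof}
\noindent Theorems~\ref{thr:2} and~\ref{thr:1} are now proved.

\begin{Rem}
  The proof does not require the field to be constant. Add to $A$ a
  smooth real $\Gamma$-periodic vector potential such that
  $b=\partial_1A_2-\partial_2A_1$ stays positive, and keep the same
  $U_\gamma$. Then~\eqref{eq:factor}, \eqref{eq:norm}
  and~\eqref{eq:system} hold with $b$ in place of $B$ and
  $\langle bf,f\rangle$ in place of $B\|f\|^2$. Nothing else changes, so
  Theorem~\ref{thr:1} also holds for such fields.
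\end{Rem}
\begin{Rem}
  First order systems whose couplings carry the factors
  $e^{\pm ik\cdot x}$, as in~\eqref{eq:system}, are a familiar tool in
  two-dimensional inverse problems; see e.g.~\cite{BU}. The exhaustion
  by bounded energy intervals is standard. It is used in~\cite{Da2}, and
  also in~\cite{FH}, where flat bands are excluded for generic operators
  in divergence form by following analytic eigenvalue branches.
\end{Rem}

\end{document}
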